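\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Line}{\mathcal L}
\newcommand{\Cl}{\mathsf C}
\newcommand{\Kn}{\mathsf K}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\dbl}{\Leftrightarrow}
\newcommand{\Jc}{J_{\mathrm c}}
\newcommand{\bc}{\beta_{\mathrm c}}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\rw}{\mathrm w}
\newcommand{\rf}{\mathrm f}

\title{Pinning by a defect line in Potts models: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Ott and Velenik on the Potts model on $\Z^d$ with modified couplings along a line. They concern the pinning threshold, the critical behavior in dimensions $2$ and $3$, analyticity and pure exponential decay in the pinned regime, and localization of the planar interface. From the homogeneous model we use sharpness of the transition and the order of magnitude of the two-point function. No random walk representation is needed. The argument covers FK-percolation with any real $q\geq1$.
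\end{abstract}

\maketitle

\section{Introduction and results}

The effect of one row of altered couplings was first computed exactly for the planar Ising model, by Abraham~\cite{Ab} and by McCoy and Perk~\cite{MP}. It was later explained through effective models: a directed walk rewarded for visiting a line is pinned by an arbitrarily small reward exactly when its transverse part is recurrent~\cite{Gi}. Friedli, Ioffe and Velenik~\cite{FIV} established this picture for subcritical Bernoulli percolation, and Ott and Velenik~\cite{OV} did so for Potts models. Both papers couple a long cluster to a random walk and then solve a pinning problem for the walk. The purpose of this paper is to prove all four theorems in the introduction of~\cite{OV} without that reduction.

\subsection{The correlation length above the critical temperature}

Let $d\geq2$ and let $\Line$ be the first coordinate axis of $\Z^d$. We write $n$ for its vertex $n\vec e_1$. Consider the $q$-state Potts model with formal energy $-\sum_{u\sim v}J_{uv}\delta_{\sigma_u,\sigma_v}$, where $J_{uv}=J\geq0$ on the edges of $\Line$ and $J_{uv}=1$ on all other nearest-neighbor edges. Fix $0<\beta<\bc$, where $\bc$ is the critical point for $J=1$. The Gibbs measure $\mu_J$ is then unique (see Section~\ref{sec:basic}). Set
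\[
\xi(J)=\lim_{n\to\infty}-\frac1n\log\Bigl(\mu_J(\sigma_v=\sigma_{v+n\vec e_1})-\frac1q\Bigr),\qquad \xi=\xi(1).
\]

\begin{theorem}\label{thm:basic}
The limit exists, is positive and does not depend on $v$. The function $J\mapsto\xi(J)$ is nonincreasing and Lipschitz, equals $\xi$ on $[0,1]$, and lies between two positive multiples of $e^{-\beta J}$ for large $J$.
\end{theorem}

Hence $\Jc=\sup\{J:\xi(J)=\xi\}$ belongs to $[1,\infty)$. The next two theorems are the main results.

\begin{theorem}\label{thm:Jc}
If $d\in\{2,3\}$, then $\Jc=1$. If $d\geq4$, then $\Jc>1$.
\end{theorem}

\begin{theorem}\label{thm:pinned}
There are $c_\pm>0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item On $(\Jc,\infty)$, the function $\xi(\cdot)$ is real-analytic and strictly decreasing.
\item If $d=2$ and $J-\Jc>0$ is small, $c_-(J-\Jc)^2\leq\xi-\xi(J)\leq c_+(J-\Jc)^2$.
\item If $d=3$ and $J-\Jc>0$ is small, $e^{-c_-/(J-\Jc)}\leq\xi-\xi(J)\leq e^{-c_+/(J-\Jc)}$.
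\item If $J>\Jc$, then $e^{\xi(J)n}\bigl(\mu_J(\sigma_0=\sigma_n)-\frac1q\bigr)$ has a limit in $(0,\infty)$.
\end{enumerate}
\end{theorem}

\subsection{The planar interface below the critical temperature}

Now take $d=2$ and $\beta>\bc$, and put the coupling $J$ on the edges $\{(i,0),(i,1)\}$, $i\in\Z$, instead. Outside $\{-n,\dots,n\}\times\{-n+1,\dots,n\}$, fix the spins to be $1$ at heights $\geq1$ and $2$ at heights $\leq0$. The dual edges that separate unequal spins have exactly one unbounded component. Its part in the strip $|v_1|\leq n+\frac12$ is the \emph{interface}.

\begin{theorem}\label{thm:interface}
For $0\leq J<1$ there is $C$ such that, with probability tending to $1$, the interface is contained in $\{|v_2|\leq C\log n\}$.
\end{theorem}

\subsection{Comparison with earlier work}

The proof in~\cite{OV} starts from the cone decomposition of~\cite{CIV} and turns it into a walk with independent steps. It then uses local limit theorems, estimates for pinned walks and a Russo-type formula. A second skeleton and cone construction treats $J>\Jc$. None of these appears here. From~\cite{CIV} we take only the two-sided bound~\eqref{eq:OZ} on the homogeneous two-point function, and we use no result of~\cite{FIV,OV}.

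Several ideas are borrowed. The comparison~\eqref{eq:compare}, its expansion into a product over pieces, and the proof of Lipschitz continuity follow~\cite{FIV,OV}. So does the use of generating functions for analyticity; applying them to the clusters of a whole segment is the device of~\cite{OV}. Memory variables go back to~\cite{CFF} and \cite[Appendix~C]{OV}, and their construction from monotonicity is that of~\cite[Section~7]{AOV}. Sausages are familiar from the lace expansion~\cite{HS}, and renewal equations with a mass gap from~\cite{CCC}. Exploration was proposed as a substitute for skeletons in~\cite{DM}. The savings here come mainly from Lemmas~\ref{lem:gap}, \ref{lem:chain} and~\ref{lem:thin}, and from the sprinkling in Proposition~\ref{prop:lower}.

\section{Random-cluster representation, notation and strategy}

\subsection{The representation and the two inputs}

The random-cluster measure on a finite graph gives a set $\omega$ of open edges a probability proportional to $q^{\kappa(\omega)}\prod_{e\in\omega}x_e$, where $\kappa$ counts components. We take $x_e=y=e^{\beta J}-1$ on $\Line$ and $x_e=x=e^\beta-1$ elsewhere. Superscripts $\rf,\rw$ denote free and wired boundary conditions, and $\p_y$ is the limit of the free measures on $\Z^d$. Put $G_y(u,v)=\p_y(u\lra v)$. We drop the index $y$ when $y=x$. The Edwards--Sokal coupling gives
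\[
\mu_J(\sigma_u=\sigma_v)-\tfrac1q=(1-\tfrac1q)\,G_y(u,v).
\]
So we work with $G_y$, write $\xi_y$ for $\xi(J)$, and allow any real $q\geq1$.

We use freely the FKG inequality, monotonicity in the weights and in the boundary condition, and finite energy: given all other edges, $e$ is open with probability between $x_e/(x_e+q)$ and $x_e/(x_e+1)$. See~\cite{Gr} for these facts.

Let $\Lambda_r(v)=v+[-r,r]^d$ and $\Lambda_r=\Lambda_r(0)$. The first input is sharpness~\cite[Theorem~1.2]{DRT}: for $\beta<\bc$,
\begin{equation}\label{eq:sharp}
\p^\rw_{\Lambda_r}(0\lra\partial\Lambda_r)\leq e^{-cr}.
\end{equation}
The second is~\cite[Theorem~A]{CIV}. Under~\eqref{eq:sharp}, it states that $G(0,v)$ is uniformly asymptotic to $a(v/|v|)\,|v|^{-(d-1)/2}e^{-\|v\|_\beta}$, where $a$ is positive and continuous and $\|\cdot\|_\beta$ is a norm. By convexity and reflection symmetry, $\|v\|_\beta\geq\xi|v_1|$. Therefore
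\begin{equation}\label{eq:OZ}
G(0,v)\leq C\gamma(v_1),\qquad G(0,n)\geq c\gamma(n),\qquad\text{where }\gamma(k)=\frac{e^{-\xi|k|}}{(1+|k|)^{(d-1)/2}}.
\end{equation}

\subsection{Notation}

The positive constants $c,C$ may change from line to line. Let $H_k=\{v:v_1=k\}$, and let $T_r$ be the tube of vertices within $\ell^\infty$-distance $r$ of $\Line$. The cluster of $v$, viewed as a graph, is $\Cl_v$. We put $\Kn_n=\Cl_0\cup\Cl_1\cup\dots\cup\Cl_n$. For a finite graph $K$, $V(K)$ is its vertex set and $|K|=|V(K)|$. Its \emph{span} $\spn(K)$ is the number of $k\in\Z$ such that $K$ meets $H_k\cup H_{k+1}$.

\subsection{Three elementary facts}

\subsubsection*{Weights of clusters} For a finite subgraph $K$ of $\Z^d$, let $[K]$ be the event that the open edges touching $V(K)$ are exactly those of $K$. Let $\Psi_y(A)$ be the probability that all vertices of $A$ are isolated. Closing the edges of $K$ shows, for any edge weights, that
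\begin{equation}\label{eq:weight}
\p_y[K]=w(K)\,\Psi_y(V(K)),\qquad w(K)=q^{\kappa(K)-|K|}\prod_{e\in K}x_e .
\end{equation}
Isolation is a decreasing event. Hence, for vertex-disjoint $K_i$ and for $0<y\leq y'$,
\begin{gather}
\p_y\Bigl(\bigcap_i[K_i]\Bigr)\geq\prod_i\p_y[K_i],\label{eq:attract}\\
\p_{y'}[K]\leq(y'/y)^{\#\{\text{edges of $K$ on }\Line\}}\,\p_y[K].\label{eq:compare}
\end{gather}
Also, for $y>0$, adding or removing one vertex or one edge of $K$ changes $\p_y[K]$ by a bounded factor. We call a bounded number of such changes, made in a prescribed finite set, a \emph{local modification}. A local modification is bounded-to-one and has bounded cost.

\subsubsection*{Distinct clusters} Given $[K]$, the edges not touching $V(K)$ are dominated by $\p_y$. Revealing clusters one at a time therefore gives, for increasing $F_i\geq0$,
\begin{equation}\label{eq:BK}
\E_y\Bigl[\prod_iF_i(\Cl_{v_i});\ \text{the $\Cl_{v_i}$ are distinct}\Bigr]\leq\prod_i\E_y[F_i(\Cl_{v_i})].
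\end{equation}
In the same way, if $f\geq0$ is increasing and subadditive,
\begin{equation}\label{eq:sub}
\E_y\bigl[e^{f(\bigcup_i\Cl_{v_i})}\bigr]\leq\prod_i\E_y\bigl[e^{f(\Cl_{v_i})}\bigr].
\end{equation}

\subsubsection*{Mixing} Let $\Gamma$ be a subgraph of a box $\Lambda$, with wiring taking place on $\partial\Lambda$. If $A$ is a decreasing event that depends on the edges touching a set $S$, then
\begin{equation}\label{eq:mix}
\p^\rw_{y,\Gamma}(A)\geq\p^\rf_{y,\Gamma}(A)\bigl(1-\p^\rw_{y,\Lambda}(S\lra\partial\Lambda)\bigr).
\end{equation}
Indeed, given the cluster of $\partial\Lambda$, the remaining edges follow a free measure on a subgraph of $\Gamma$.

\subsection{Outline}

Section~\ref{sec:basic} proves Theorem~\ref{thm:basic} and exponential tails for volumes. Sections~\ref{sec:saus}--\ref{sec:LB} show that $\xi-\xi(J)$ is determined, up to constants in $J-1$, by the equation $(J-1)g(\tau)=1$, where
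\[
g(\tau)=\sum_{k\geq0}(1+k)^{-(d-1)/2}e^{-\tau k}.
\]
This gives Theorem~\ref{thm:Jc} and Theorem~\ref{thm:pinned}(ii),(iii). Section~\ref{sec:ren} derives an exact renewal equation whenever $\xi_y<\xi$, and the remaining claims follow from it.

\section{Basic properties and estimates}\label{sec:basic}

\begin{lemma}\label{lem:tails}
There are $c,C$, independent of $y\geq0$, $v$ and $r$, such that
\begin{equation}\label{eq:radius}
\p^\rw_{y,\Lambda_{2r}(v)}(v\lra\partial\Lambda_r(v))\leq Ce^{-cr/(1+y)}.
\end{equation}
Moreover, for each $y$ there is $a>0$ with $\sup_v\E_y[e^{a|\Cl_v|}]<\infty$.
\end{lemma}

\begin{proof}
Let $P$ be the measure in~\eqref{eq:radius}, and let $K$ be the cluster of $v$ formed with the edges of $\Lambda_r(v)$. A standard block argument gives $c,M$, independent of $y$, such that
\begin{equation}\label{eq:block}
P(|K|\geq m)\leq e^{-cm}\qquad\text{for }m\geq Mr.
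\end{equation}
Here are the details. Tile $\Z^d$ by cubes $Q$ of side $R$, and let $Q^+$ be the concentric cube of side $3R$. Taking $M>(4R+1)^d$, we may assume $r\geq2R$. Call $Q$ \emph{bad} if $Q^+$ avoids $\Line$ and $Q\lra\partial Q^+$. By~\eqref{eq:sharp}, this has probability at most $\epsilon=R^de^{-cR}$ given the edges outside $Q^+$. If $|K|\geq m$, then $K$ meets a connected set of $N=\lceil m/R^d\rceil$ cubes that contains the cube of $v$. All but $Cr$ of these cubes are bad. For large $M$, at least $3^{-d}N/2$ of them are therefore bad and have disjoint $Q^+$. There are at most $C^N$ choices for the set and this subset, with $C$ depending only on $d$. So $P(|K|\geq m)\leq C^N\epsilon^{3^{-d}N/2}$, which proves~\eqref{eq:block} for large $R$.

Consider now one face of $\Lambda_r(v)$, say $\{u_i=v_i+r\}$. For $j=0,\dots,r-1$ in turn, reveal the edges of $\Lambda_r(v)\cap\{u_i\leq v_i+j\}$. Let $S_j$ be the set of vertices with $u_i=v_i+j$ that these edges connect to $v$. For $K$ to reach the face, some edge $\{u,u+\vec e_i\}$ with $u\in S_j$ must be open for every $j$. At most one of these edges is on $\Line$. So when $|S_j|\leq2M$, they are all closed with conditional probability at least $(1+x)^{-2M}(1+y)^{-1}$. If $|K|<Mr$, then $|S_j|\leq2M$ for at least $r/2$ values of $j$. The face is thus reached with probability at most $e^{-cMr}+(1-c/(1+y))^{r/2}$, which proves~\eqref{eq:radius}.

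The last claim follows from~\eqref{eq:radius} and~\eqref{eq:block} with $r=\lfloor m/M\rfloor$.
\end{proof}

By~\eqref{eq:radius} and~\eqref{eq:mix}, the free and wired limits agree and have no infinite cluster. As usual, the Edwards--Sokal coupling then gives uniqueness of $\mu_J$.

We record two more consequences. By~\eqref{eq:sub}, for each $y$ there is $M$ such that
\begin{equation}\label{eq:vol}
\p_y(|\Kn_n|>Mn)\leq e^{-\xi n}\qquad(n\geq1).
\end{equation}
Next, if $\spn(\Cl_0)=k+2$ and $|\Cl_0|\leq Mk$, then two vertices of $\Lambda_{Mk}$ whose first coordinates differ by $k$ are connected. Hence $\p(\spn(\Cl_0)=k+2)\leq C(1+k)^{2d}e^{-\xi k}$, and H\"older's inequality gives
\begin{equation}\label{eq:span}
\E\bigl[|\Cl_0|\,e^{t\spn(\Cl_0)}\bigr]<\infty\qquad(t<\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
By FKG, $G_y(v,v+n\vec e_1)$ is supermultiplicative in $n$, and changing $v$ alters it by a bounded factor. So $\xi_y$ exists, does not depend on $v$, and satisfies
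\[
G_y(v,v+n\vec e_1)\leq e^{-\xi_yn}.
\]
It is nonincreasing in $y$ by monotonicity. Opening the line and using~\eqref{eq:radius} gives $c/(1+y)\leq\xi_y\leq\log(1+q/y)$.

Taking $v$ far from $\Line$, we get $e^{-\xi_yn}\geq\p^\rf_{\Lambda_r}(0\lra n)$ for all $r\geq n$. Letting $r\to\infty$ and then $n\to\infty$ yields $\xi_y\leq\xi$. Thus $\xi_y=\xi$ for $y\leq x$.

Finally, let $x\leq y\leq y'$. Under $\p_{y'}$, the event that $0\lra n$ and $\Cl_0$ meets $\Line$ outside $[-n,2n]$ has probability at most $Ce^{-2\xi_{y'}n}=o(G_{y'}(0,n))$. Applying~\eqref{eq:compare} to the other clusters gives $\xi_y-\xi_{y'}\leq3\log(y'/y)$. It remains to note that $\log y$ is a Lipschitz function of $J\geq1$.
\end{proof}

\section{Sausage representation}\label{sec:saus}

This section concerns the homogeneous measure. Write $a\dbl b$ if $a\lra b$ and no edge is pivotal for this connection. This event is increasing, and it always holds when $a=b$.

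\begin{lemma}\label{lem:gap}
There is $\nu>0$ such that $\sum_be^{\xi|b_1|}\,\E[e^{\nu|\Cl_0|};\,0\dbl b]<\infty$.
\end{lemma}

\begin{proof}
Let $n=\|b\|_1\geq1$, and let $S_j$ be the set of vertices at distance $j$ from $0$ in the graph $\Cl_0$. Let $\mathcal F_j$ record the states of the edges touching $S_0\cup\dots\cup S_{j-1}$; it determines $S_j$. Let $E_j$ be the set of edges that touch $S_j$ but no earlier layer.

Suppose that $0\lra b$ and $j<n$. Every open path from $0$ to $b$ uses an edge of $E_j$, and a shortest one uses exactly one. Closing the other edges of $E_j$ preserves the connection and the information in $\mathcal F_j$. By finite energy,
\[
\p(E_j\text{ has exactly one open edge}\mid\mathcal F_j,\,0\lra b)\geq c^{|S_j|}.
\]
The event on the left is $\mathcal F_{j+1}$-measurable, and it produces a pivotal edge. If $|\Cl_0|\leq Mn$, then $|S_j|\leq2M$ for at least $n/2$ values of $j<n$. Conditioning successively at these times, we get
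\[
\p(0\dbl b)\leq(1-c^{2M})^{n/2}\,G(0,b)+\p(|\Cl_0|>Mn).
\]
For large $M$, this is at most $Ce^{-\xi|b_1|-cn}$, by~\eqref{eq:OZ} and Lemma~\ref{lem:tails}. To conclude, bound the expectation in the statement by $\E[e^{p\nu|\Cl_0|}]^{1/p}\,\p(0\dbl b)^{1-1/p}$, and take $p$ large and then $\nu$ small.
\end{proof}

On $\{0\lra v\}$, deleting the pivotal edges splits $\Cl_0$ into an ordered string of \emph{sausages} $B_1,B_2,\dots$. Each has an entrance $a$ and an exit $b$, and $a\dbl b$ inside it. The next lemma stands in for the BK inequality.

\begin{lemma}\label{lem:chain}
Let $f\geq0$ be an increasing function of finite vertex sets, and set $W(a,b)=\E[f(\Cl_a);\,a\dbl b]$. There is $C$, independent of $f$, such that for all $m\geq0$,
\[
\E\Bigl[\sum_{i_1<\dots<i_m}f(B_{i_1})\cdots f(B_{i_m});\ 0\lra v\Bigr]\leq C^m\bigl(G(WG)^m\bigr)(0,v),
\]
where the right side is a product of kernels on $\Z^d$.
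\end{lemma}

\begin{proof}
Fix the entrances $a_j$ and exits $b_j$ of the $m$ selected sausages, and put $b_0=0$, $a_{m+1}=v$. Fix also the pivotal edges adjacent to these sausages, for which there are at most $(2d+1)^{2m}$ choices. Close these edges, at a cost of at most $C^m$.

The selected sausages become clusters $\Cl_{a_j}$ with $a_j\dbl b_j$. Each of the $m+1$ stretches before, between and after them is either empty or becomes a further cluster. All these clusters are distinct, so~\eqref{eq:BK} applies. The $j$th selected sausage contributes $W(a_j,b_j)$. A nonempty stretch joins prescribed vertices within distance $1$ of $b_{j-1}$ and $a_j$, so by FKG it contributes at most $CG(b_{j-1},a_j)$. The same bound holds for an empty stretch, because then $|a_j-b_{j-1}|\leq1$. Now sum over the $a_j$ and $b_j$.
\end{proof}

\section{Upper bound on $\xi-\xi(J)$}\label{sec:UB}

\begin{proposition}\label{prop:upper}
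There is $c_0>0$ such that, for $1<J\leq2$ and $0\leq\tau\leq\xi$, the inequality $(J-1)g(\tau)\leq c_0$ implies $\xi(J)\geq\xi-\tau$.
\end{proposition}

\begin{proof}
Let $\lambda=\log(y/x)\leq C(J-1)$. Since $g\geq1$, we may assume $\lambda\leq\nu/2$. Put $f(B)=e^{\lambda|B\cap\Line|}-1$, where $|B\cap\Line|$ counts vertices. By~\eqref{eq:compare} and Lemma~\ref{lem:chain},
\[
G_y(0,n)\leq\E\Bigl[\prod_i(1+f(B_i));\ 0\lra n\Bigr]\leq\sum_{m\geq0}C^m\bigl(G(WG)^m\bigr)(0,n).
\]
We have $f(B)\leq\lambda|B\cap\Line|e^{\lambda|B|}$ and $\sum_{a\in H_0}|(B+a)\cap\Line|=|B|$. So, for $t=\xi-\tau$, translation invariance and Lemma~\ref{lem:gap} give
\[
\sum_{a\in H_0}\sum_be^{tb_1}W(a,b)\leq\lambda\sum_be^{\xi|b_1|}\,\E\bigl[|\Cl_0|e^{\lambda|\Cl_0|};\,0\dbl b\bigr]\leq C\lambda.
\]
Bound each factor $G(b,a)$ by $C\gamma(a_1-b_1)$. What remains is a convolution in the first coordinate, and $\sum_{k\in\Z}e^{tk}\gamma(k)\leq Cg(\tau)$. Therefore
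\[
\sum_{n\geq0}e^{tn}G_y(0,n)\leq Cg(\tau)\sum_{m\geq0}\bigl(C\lambda g(\tau)\bigr)^m.
\]
This is finite when $c_0$ is small, and then $\xi_y\geq t$.
\end{proof}

\section{Lower bound on $\xi-\xi(J)$}\label{sec:LB}

We first show that confining the cluster to a slab costs only a constant factor.

\begin{lemma}\label{lem:bridge}
Let $h(n)=\p(0\lra n,\ \Cl_0\subset\{0\leq v_1\leq n\})$. Then $h(n)\geq c\gamma(n)$ for all $n\geq0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $m=1$ and with $f(B)$ the indicator that $B$ meets $\{v_1<-R\}$. By~\eqref{eq:OZ},
\[
G(b,n)\leq C\gamma(n)(1+|b_1|)^de^{\xi b_1}.
\]
On the event defining $W(a,b)$, we have $|\Cl_a|\geq(a_1+R)^+$ and $1+|b_1|\leq(1+|a_1|)|\Cl_a|$. Summing over $b$ with Lemma~\ref{lem:gap}, we obtain
\[
\p(0\lra n,\ \Cl_0\not\subset\{v_1\geq-R\})\leq C\gamma(n)\sum_aG(0,a)(1+|a_1|)^de^{\xi a_1-\frac\nu2(a_1+R)^+}.
\]
The sum is finite for $R=0$ by~\eqref{eq:span}, so it tends to $0$ as $R\to\infty$. By reflection and~\eqref{eq:OZ}, we can thus fix $R$ such that, for all $n$,
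\[
\p(0\lra n,\ \Cl_0\subset\{-R\leq v_1\leq n+R\})\geq c\gamma(n).
\]
Adding the segments $[-R,0]$ and $[n,n+R]$ of $\Line$ to the cluster is a local modification. Hence $h(n+2R)\geq c\gamma(n)$. Finally, $h(n)>0$ for each $n<2R$.
\end{proof}

\begin{proposition}\label{prop:lower}
There is $C_0$ such that, for $1<J\leq2$ and $0\leq\tau\leq\xi$, the inequality $(J-1)g(\tau)\geq C_0$ implies $\xi(J)\leq\xi-\tau$.
\end{proposition}

\begin{proof}
An edge of weight $y$ is equivalent to two parallel edges of weights $x$ and $x''=e^{\beta(J-1)}-1$. By finite energy, the added edges dominate independent variables $\eta_e$ of mean $\epsilon=x''/(x''+q)\geq c(J-1)$. Given the added edges, the original ones dominate $\p$. So $\p_y$ dominates the law of $\omega\cup\eta$, where $\omega\sim\p$ is independent of $\eta$.

Given $0=k_0<k_1<\dots<k_m=n+1$, consider the following event: for each $i$, the $\omega$-cluster of $k_{i-1}$ contains $k_i-1$ and lies in $\{k_{i-1}\leq v_1\leq k_i-1\}$. These events are disjoint, since each $k_i$ can be read off from the cluster of $k_{i-1}$. By~\eqref{eq:attract}, each has probability at least $\prod_ih(k_i-k_{i-1}-1)$. If $\eta$ also contains the $m-1$ edges $\{k_i-1,k_i\}$, $0<i<m$, then $0\lra n$ in $\omega\cup\eta$. With $t=\xi-\tau$, it follows that
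\[
\epsilon\sum_{n\geq0}e^{t(n+1)}G_y(0,n)\geq\sum_{m\geq1}\Bigl(\epsilon\sum_{k\geq0}e^{t(k+1)}h(k)\Bigr)^m\geq\sum_{m\geq1}\bigl(c(J-1)g(\tau)\bigr)^m.
\]
This is infinite when $C_0$ is large, and then $\xi_y\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Jc} and Theorem~\ref{thm:pinned}(ii),(iii)]
If $d\geq4$, then $g(0)<\infty$. Proposition~\ref{prop:upper} with $\tau=0$ gives $\Jc>1$.

As $\tau\downarrow0$, $g(\tau)$ is of order $\tau^{-1/2}$ if $d=2$, and of order $\log(1/\tau)$ if $d=3$. For small $J-1>0$, apply both propositions with $\tau=c_\pm(J-1)^2$ or $\tau=e^{-c_\pm/(J-1)}$, respectively. This gives the stated bounds, and in particular $\Jc=1$.
\end{proof}

\section{Renewal along the line and advanced properties}\label{sec:ren}

Fix $y$ with $\xi_y<\xi$, so that $y>x$. Constants may now depend on $y$. An event is \emph{typical} if its complement has probability at most $Ce^{-cn}$ under both $\p_y$ and $\p_y(\,\cdot\mid0\lra n)$. For this it suffices that the complement have $\p_y$-probability at most $Ce^{-t'n}$ for some $t'>\xi_y$. In particular, $\{|\Kn_n|\leq Mn\}$ is typical, with $M$ as in~\eqref{eq:vol}.

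The possible values of $\Kn_n$ are the finite graphs that contain the vertices $0,\dots,n$ and have one of them in each component. We call these graphs \emph{admissible}. For such $K$, we have $\{\Kn_n=K\}=[K]$.

\subsection{Necks}

Let $0\leq k<n$. We say that $k$ is \emph{thin} if $\Kn_n\cap(H_k\cup H_{k+1})\subset T_R$. It is a \emph{neck} if $\Kn_n$ has exactly one edge between $H_k$ and $H_{k+1}$, and this edge lies on $\Line$.

\begin{lemma}\label{lem:thin}
For suitable $R$ and $\delta>0$, typically at least $\delta n$ values of $k$ are thin.
\end{lemma}

\begin{proof}
Choose $t<\xi$ and $\delta>0$ with $(1-\delta)t>\xi_y$. Suppose that $|\Kn_n|\leq Mn$ and that fewer than $\delta n$ values are thin. Since $\Kn_n$ has at most $dMn$ edges, there is $0\leq r<R$ such that the set $F$ of its edges leaving $T_r$ has size at most $m=dMn/R$.

Close $F$, at a cost of at most $C^m$. The part of $\Kn_n$ outside $T_r$ is now the union of the clusters of the outer endpoints of $F$. This union avoids $\Line$ and has span at least $(1-\delta)n$. By~\eqref{eq:compare}, this event is no more likely under $\p_y$ than under $\p$. By~\eqref{eq:sub} and~\eqref{eq:span}, its probability is therefore at most $C^me^{-t(1-\delta)n}$.

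The set $F$ is chosen among the $N\leq CR^{d-1}n$ edges of $T_R\cap\{|v_1|\leq(M+1)n\}$. So there are at most $(eN/m)^m$ choices. The total probability is at most
\[
(CR^d)^{dMn/R}\,e^{-t(1-\delta)n},
\]
with $C$ independent of $R$. For large $R$, this decays at a rate larger than $\xi_y$.
\end{proof}

\begin{lemma}\label{lem:neck}
For some $\delta>0$, typically there are at least $3\delta n$ necks.
\end{lemma}

\begin{proof}
Let $k$ be thin. Add to $\Kn_n$ all vertices and edges of $T_R\cap H_k$ and of $T_R\cap H_{k+1}$, together with the edge $\{k,k+1\}$. Delete the other edges between $H_k$ and $H_{k+1}$. This local modification makes $k$ a neck. It destroys no connection, so it preserves admissibility and the event $0\lra n$. It changes neither the set of thin values nor the status of any other neck.

So, under either measure, given the thin set and the status of all $k'\neq k$, a thin $k$ is a neck with probability at least some $\epsilon>0$. Given the thin set, the necks therefore dominate an independent $\epsilon$-percolation on it. Now apply Lemma~\ref{lem:thin}.
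\end{proof}

\subsection{Cuts}

The factor $w$ in~\eqref{eq:weight} is multiplicative across a neck, but $\Psi_y$ is not. We correct this with memory variables. Order $\Z^d$ lexicographically, starting with the first coordinate. For $v\in K$ and $\ell\geq0$, let
\[
\psi_\ell(v)=\p_y\bigl(v\text{ is isolated}\bigm|\text{all $u\in K$ with $u<v$ and $u_1\geq v_1-\ell$ are isolated}\bigr),
\]
and let $\psi_{-1}=0$. By FKG, $\psi_\ell(v)$ is nondecreasing in $\ell$. It is eventually equal to a constant $\psi_\infty(v)$, and $\Psi_y(V(K))=\prod_v\psi_\infty(v)$.

Given $\Kn_n=K$, attach to the vertices independent \emph{marks} $\ell_v\geq0$, with $P(\ell_v\leq\ell)=\psi_\ell(v)/\psi_\infty(v)$. Under $\p_y$, the marked graph $(K,\ell)$ then has probability
\begin{equation}\label{eq:marked}
w(K)\prod_{v\in K}\bigl(\psi_{\ell_v}(v)-\psi_{\ell_v-1}(v)\bigr).
\end{equation}
The factor at $v$ depends on $K$ only through its vertices in $\{v_1-\ell_v\leq u_1\leq v_1\}$. It vanishes if $K$ does not meet $H_{v_1-\ell_v}$. Uniformly in $K$ and $v$,
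\begin{equation}\label{eq:marks}
P(\ell_v=0)\geq c,\qquad P(\ell_v>\ell)\leq Ce^{-c\ell}.
\end{equation}
The first bound is finite energy. For the second, the conditionings in $\psi_\ell$ and $\psi_\infty$ delete the same edges of $\Lambda_\ell(v)$. On the graph $\Gamma$ that remains in this box, both measures lie between the free and the wired one. So~\eqref{eq:mix} and~\eqref{eq:radius} give $\psi_\ell/\psi_\infty\geq1-Ce^{-c\ell}$.

The mark at $v$ \emph{covers} the $\ell_v$ integers $k$ with $v_1-\ell_v\leq k<v_1$. A \emph{cut} is a neck that no mark covers.

\begin{lemma}\label{lem:cut}
Typically there is a cut.
\end{lemma}

\begin{proof}
Fix $K$ with $|K|\leq Mn$ and at least $3\delta n$ necks. Call a mark \emph{long} if it exceeds a constant $D$. By~\eqref{eq:marks}, the long marks sum to more than $\delta n$ with probability at most $e^{-c\delta n}(1+Ce^{-cD})^{Mn}$. Fix $D$ so that this is exponentially small. Condition on the positions and values of the long marks, and assume that they sum to at most $\delta n$.

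For at most $\delta n$ values of $k$, the window $\{k<v_1\leq k+D\}$ contains more than $MD/\delta$ vertices of $K$. Discard these values, and also those covered by a long mark. Among the remaining necks, we can select $\delta n/D$ with disjoint windows. Each of them is a cut if all the short marks in its window vanish. These events are independent and have probability at least $c^{MD/\delta}$.
\end{proof}

\subsection{Pure exponential decay}

Let $o_n$ be the number of open edges of $\Line$ between $0$ and $n$. We treat two cases together:
\[
\text{(N)}\quad Z_n(z)=\E_y[z^{o_n};\,0\lra n],\ \ \rho=e^{\xi_y};\qquad\quad
\text{(D)}\quad Z_n(z)=\E_y[z^{o_n}],\ \ \rho=1.
\]
In both, $Z_n(1)\leq\rho^{-n}$ and $Z_n(1)^{1/n}\to1/\rho$. Write $Z_n(z)$ as a sum over marked graphs, using~\eqref{eq:marked}. Let $I_n(z)$ be the contribution of those without cuts. Let $I^-_n$, $I^+_n$ and $I^0_n$ be the parts of $I_n$ in which $K$ lies in $\{v_1\leq n\}$, in $\{v_1\geq0\}$, and in both. Let $Z^0_n$ be the part of $Z_n$ in which $K$ lies in both. A hat denotes a generating function, as in $\hat Z(z,s)=\sum_{n\geq0}Z_n(z)s^n$.

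Removing the edges at the cuts splits a marked graph into pieces without cuts. Each piece is admissible for its own segment of $\Line$, and $0\lra n$ holds exactly when each piece connects the ends of its segment. The weight~\eqref{eq:marked} is the product of the weights of the pieces, times $y/q$ for each removed edge. Conversely, marks in a piece of nonzero weight do not reach beyond that piece. So joining such pieces creates cuts at the junctions and nowhere else. With $\alpha=yzs/q$ and $U=\alpha\hat I^0$, we obtain
\begin{equation}\label{eq:renewal}
\hat Z=\hat I+\frac{\alpha\,\hat I^-\hat I^+}{1-U},\qquad\hat Z^0=\frac{\hat I^0}{1-U}.
\end{equation}

The functions $I_n,I_n^\pm,I^0_n$ are polynomials in $z$ of degree at most $n$, with nonnegative coefficients. By Lemma~\ref{lem:cut}, their values at $z=1$ are at most $Ce^{-cn}\rho^{-n}$. Their generating functions are therefore holomorphic for $|z|<e^{c/2}$ and $|s|<\rho e^{c/2}$. The one-vertex graph shows that their constant terms are positive.

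Since $\hat Z(1,\cdot)$ has radius of convergence $\rho$, equation~\eqref{eq:renewal} forces $U(1,\rho)=1$. Moreover, $\partial_sU(1,\rho)>0$. The implicit function theorem gives a real-analytic function $\rho(z)$ near $z=1$, with $\rho(1)=\rho$ and $U(z,\rho(z))=1$. For real $z$, the series $U(z,\cdot)$ has nonnegative coefficients and a positive linear term. So $\rho(z)$ is the only zero of $1-U(z,\cdot)$ in $\{|s|\leq\rho(z)\}$, and it is simple. Subtracting the pole in~\eqref{eq:renewal}, we find that for real $z$ near $1$,
\begin{equation}\label{eq:pole}
\rho(z)^nZ_n(z)\ \text{ and }\ \rho(z)^nZ^0_n(z)\ \text{ have limits in }(0,\infty).
\end{equation}
Case (N) with $z=1$ is Theorem~\ref{thm:pinned}(iv).

\subsection{Analyticity and strict monotonicity}

Let $\p'_n$ be the measure with weight $yz$ on the edges of $\Line$ between $0$ and $n$, and weight $y$ on the rest of $\Line$. Its density with respect to $\p_y$ is proportional to $z^{o_n}$. By~\eqref{eq:pole}, both
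\[
\p'_n(0\lra n)\qquad\text{and}\qquad\p'_n(0\lra n,\ \Kn_n\subset\{0\leq v_1\leq n\})
\]
decay at the rate $\zeta(z)=\log\rho_{\mathrm N}(z)-\log\rho_{\mathrm D}(z)$, which is analytic. We claim that $\zeta(z)=\xi_{yz}$.

If $z\geq1$, the first probability is at most $G_{yz}(0,n)$ by monotonicity. If $z\leq1$, the second is at most $G_{yz}(0,n)$ by~\eqref{eq:weight}: graphs in the slab have the same $w$ under $\p'_n$ and $\p_{yz}$, and isolation is more likely under $\p_{yz}$. Hence $\zeta(z)\geq\xi_{yz}$.

Conversely, fix $m\leq r$ and join consecutive multiples of $m$ within boxes of radius $r$. Using FKG, and finite energy near $0$ and $n$, we get
\[
\p'_n(0\lra n)\geq c(r)\,\p^\rf_{yz,\Lambda_r}(0\lra m)^{n/m}.
\]
Letting $n$, $r$ and $m$ tend to infinity, in this order, gives $\zeta(z)\leq\xi_{yz}$.

Thus $\xi(\cdot)$ is analytic on $(\Jc,\infty)$. It is nonincreasing, and it is not constant there by Theorem~\ref{thm:basic}. So it is strictly decreasing, and Theorem~\ref{thm:pinned} is proved.

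\subsection{Localization of the interface}

We first show that
\begin{equation}\label{eq:height}
\p_y(0\lra n,\ \Kn_n\not\subset T_r)\leq C(n+1)e^{-cr}e^{-\xi_yn}.
\end{equation}
On this event, one of the pieces leaves $T_r$. The total weight of such pieces of length $m$ is at most $Ce^{-(\xi_y+c)m}$ by Lemma~\ref{lem:cut}. It is also at most $C(m+1)e^{-cr}$ by~\eqref{eq:radius}. A weighted geometric mean of these two bounds gives $Ce^{-cr}e^{-(\xi_y+c)m}$, with a smaller $c$. For each position of the piece, the parts to its left and right together weigh at most $Ce^{-\xi_y(n-m)}$. Summing over $m$ and the position proves~\eqref{eq:height}.

\begin{proof}[Proof of Theorem~\ref{thm:interface}]
We apply the Edwards--Sokal coupling and planar duality, and then translate the dual box. This gives the free measure on $\Delta=[0,N]\times[-n,n]$, with $N=2n+1$, conditioned on $0\lra N$. Its weights are now $x=q/(e^\beta-1)$ off $\Line$ and $y=q/(e^{\beta J}-1)>x$ on $\Line$. The weight $x$ is subcritical, because the planar critical weight is $\sqrt q$~\cite{BD}. A dual edge separating unequal spins is open, so the interface is contained in $\Cl_0$.

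Suppose that $J>0$. Then $\xi_y<\xi$ by Theorem~\ref{thm:Jc}. By~\eqref{eq:weight} and monotonicity, every $K\subset\Delta$ is at least as likely under $\p^\rf_{y,\Delta}$ as under $\p_y$. For large $n$, \eqref{eq:pole} and~\eqref{eq:height} therefore give
\[
\p^\rf_{y,\Delta}(0\lra N)\geq\p_y(0\lra N,\ \Kn_N\subset\Delta)\geq ce^{-\xi_yN}.
\]
The event $\{0\lra N,\ \Cl_0\not\subset T_r\}$ is increasing, so~\eqref{eq:height} also bounds its probability under $\p^\rf_{y,\Delta}$. Hence the interface leaves $T_r$ with probability at most $CNe^{-cr}$.

If $J=0$, the dual line is entirely open and the conditioning has no effect. The same bound then follows from~\eqref{eq:sharp}, applied in boxes disjoint from $\Line$ around the vertices at height $\pm\lfloor r/2\rfloor$. In both cases, take $r=C\log n$ with $C$ large.
\end{proof}

\end{document}
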